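# A SHORT PROOF OF THE FINITE BASIS THEOREM FOR CONGRUENCE MEET-SEMIDISTRIBUTIVE VARIETIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give an elementary proof of Willard's finite basis theorem, in a sharper form. Let $m,r\ge 2$, and fix a finite language whose operations have arity at most $r$. **Theorem A**: every congruence meet-semidistributive variety which is residually less than $m$ has a finite basis in $2m+r$ variables. **Theorem B**: whether a variety satisfies these hypotheses can be read off from its free algebra on $2m+r$ generators. The proofs use no Mal'cev condition, no analysis of congruence generation, and no first-order logic.

## 1. INTRODUCTION

A variety is *residually less than $m$* if its subdirectly irreducible members all have fewer than $m$ elements. An algebra is *congruence meet-semidistributive* if its congruences satisfy
$$\alpha\wedge\beta=\alpha\wedge\gamma\ \to\ \alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma),$$
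and a variety is so called if all its members are. R. Willard [13] proved that a congruence meet-semidistributive variety in a finite language is finitely based whenever it is residually less than some $m<\omega$. This extended K. Baker's theorem [1] for congruence distributive varieties. Willard's paper ends with the following question, which we paraphrase.

**Problem 1.** Can the theorem be proved by elementary means, with no combinatorial study of how congruences are generated?

The original proof has three stages. Meet-semidistributivity is first converted into a Mal'cev condition. The resulting terms and Ramsey's theorem are then used to bound the depth of the polynomials which witness $\mathrm{Cg}(a,b)\cap\mathrm{Cg}(c,d)\ne 0$. This makes the relation first-order definable, and a compactness argument of B. Jónsson finishes the proof.

Several other proofs have followed. Baker, G. McNulty and Ju Wang [2] removed Ramsey's theorem and weakened the residual bound to a bound on critical depth. McNulty and Willard [11] reproved that result from new characterizations of meet-semidistributivity in locally finite varieties. M. Maróti and R. McKenzie [9] obtained Willard's theorem from their work on quasivarieties. These papers prove generalizations which we do not pursue. To our knowledge, each still passes through estimates on the depth of polynomials and through first-order definability. In the distributive case Baker and Wang [3] gave a very short proof using definable principal subcongruences, but M. Moore [12] showed that this property can fail under Willard's hypotheses.

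In this paper we answer Problem 1 by dispensing with all three stages. The meet-semidistributive law is applied directly, twice, to congruences of finite algebras. The first application shows that if some principal congruences intersect nontrivially, then they already do so in a subalgebra with fewer than $m$ additional generators. The second shows that a certain relation, defined by inspecting subalgebras with few generators, is a congruence of the whole algebra. Subdirect irreducibility and the pigeonhole principle then finish the proof. The only theorem we quote for this is G. Birkhoff's [5]: every algebra is a subdirect product of subdirectly irreducible homomorphic images of itself.

The basis we obtain is explicit. It consists of the operation tables of the free algebra on $2m+r$ generators. S. Burris [6] gave an exponential bound on the number of variables in Baker's theorem; we have not seen a linear bound before, even in that case. The same argument also yields the decidability theorem of [13].

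Several ideas are borrowed. The focus on intersections of principal congruences comes from [1] and [13]. Intersections of many principal congruences, and pseudocomplements, are central in [9]. Our Lemma 2.1 is modelled on the device in [3] of passing to a subalgebra with few generators which maps onto a subdirectly irreducible quotient. We claim no novelty for working with an atom of a finite congruence lattice (compare [11]). What we add is the direct use of the semidistributive law in Lemma 2.1, and the argument of Section 3, which takes the place of definability and compactness.

## 2. THE TRANSVERSAL ARGUMENT

Throughout, $m,r\ge2$ are fixed integers, all operations have arity at most $r$, and
$$N=2m+r.$$
We write $\mathrm{Sg}(Y)$ for the subalgebra generated by $Y$. An algebra is subdirectly irreducible if and only if some pair of distinct elements belongs to all of its nonzero congruences.

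For an algebra $\mathbf B$ and a nonempty set $P\subseteq B^2$, put
$$\Delta^{\mathbf B}(P)=\bigcap_{(x,y)\in P}\mathrm{Cg}^{\mathbf B}(x,y).$$
We say that $P$ *meets in* $\mathbf B$ if $P\subseteq B^2$ and $\Delta^{\mathbf B}(P)\neq0_B$. If $P$ meets in a subalgebra $\mathbf C$ of $\mathbf B$, then it meets in $\mathbf B$, because $\mathrm{Cg}^{\mathbf C}(x,y)\subseteq\mathrm{Cg}^{\mathbf B}(x,y)$.

**Lemma 2.1** (Transversal lemma). *Let $\mathbf B$ be a finite algebra whose subdirectly irreducible quotients all have fewer than $m$ elements, and suppose $P$ meets in $\mathbf B$. Then:*

1. *Some congruence of $\mathbf B$ with fewer than $m$ classes contains no pair from $P$.*
2. *There is a set $T\subseteq B$ with $|T|<m$ such that $P$ meets in every congruence meet-semidistributive subalgebra $\mathbf C\le\mathbf B$ satisfying $T\subseteq C$ and $P\subseteq C^2$.*

*Proof.* Choose an atom $\alpha$ of $\mathrm{Con}\,\mathbf B$ below $\Delta^{\mathbf B}(P)$, and a congruence $\theta$ maximal with respect to $\alpha\not\le\theta$. Every congruence properly above $\theta$ contains $\alpha$. Hence $\mathbf B/\theta$ is subdirectly irreducible, and so $\theta$ has fewer than $m$ classes. No pair $(x,y)\in P$ lies in $\theta$, since $\alpha\le\mathrm{Cg}^{\mathbf B}(x,y)$. This proves item 1.

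Pick $(u,v)\in\alpha$ with $u\ne v$. As $\alpha$ is an atom we have $\alpha\wedge\theta=0_B$, so $u$ and $v$ lie in different $\theta$-classes. Let $T$ be a set of representatives for the $\theta$-classes which includes $u$ and $v$. Let $\mathbf C$ be as in item 2, and write $\alpha',\theta'$ for the restrictions of $\alpha,\theta$ to $C$. Since $(u,v)\in\alpha'$, there is an atom $\delta$ of $\mathrm{Con}\,\mathbf C$ below $\alpha'$.

Because $T\subseteq C$, the natural map $\mathbf C/\theta'\to\mathbf B/\theta$ is an isomorphism. Every congruence of $\mathbf C$ properly above $\theta'$ is therefore the restriction of a congruence of $\mathbf B$ properly above $\theta$, and so contains $\alpha'$. Thus for each $(x,y)\in P$ we have
$$\delta\le\theta'\vee\mathrm{Cg}^{\mathbf C}(x,y),\qquad\text{while}\qquad\delta\wedge\theta'=0_C.$$
By meet-semidistributivity, $\delta\wedge\mathrm{Cg}^{\mathbf C}(x,y)\neq0_C$. As $\delta$ is an atom, this means $\delta\le\mathrm{Cg}^{\mathbf C}(x,y)$. Hence $\delta\le\Delta^{\mathbf C}(P)$. □

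## 3. BOUNDING SUBDIRECTLY IRREDUCIBLE ALGEBRAS

Call an algebra *good* if it is finite, it is congruence meet-semidistributive, and its subdirectly irreducible quotients all have fewer than $m$ elements. Call a subalgebra *small* if it can be generated by at most $N$ elements.

In this section $\mathbf A$ is an algebra, possibly infinite, **all of whose small subalgebras are good**. A nonempty set $P\subseteq A^2$ is *linked* if it meets in some small subalgebra of $\mathbf A$. Define
$$P^\perp=\{(x,y)\in A^2 : P\cup\{(x,y)\}\text{ is not linked}\}.$$
Thus $(x,y)\in P^\perp$ if and only if $\Delta^{\mathbf B}(P)\wedge\mathrm{Cg}^{\mathbf B}(x,y)=0_B$ for every small $\mathbf B$ containing $x$, $y$ and the entries of $P$. One may think of $P^\perp$ as a local substitute for the pseudocomplement of $\Delta^{\mathbf A}(P)$.

**Lemma 3.1** (Complement lemma). *If $P\subseteq A^2$ is nonempty and at most $m$ elements occur in its pairs, then $P^\perp$ is a congruence of $\mathbf A$.*

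*Proof.* Let $X$ be the set of elements occurring in $P$. We first show that a small subalgebra witnessing a link can be chosen to contain any $r+1$ prescribed elements, in the following sense.

$(*)$ *Suppose $Y\subseteq A$, $|Y|\le r+1$, $c,d\in\mathrm{Sg}(Y)$, and $(c,d)\notin P^\perp$. Then there is a small $\mathbf B$ containing $X\cup Y$ such that $\Delta^{\mathbf B}(P)\wedge\mathrm{Cg}^{\mathbf B}(c,d)\ne0_B$.*

Indeed, $P\cup\{(c,d)\}$ meets in some small subalgebra. Apply Lemma 2.1(2) there to obtain $T$, and put
$$\mathbf C=\mathrm{Sg}(T\cup X\cup\{c,d\}),\qquad \mathbf B=\mathrm{Sg}(T\cup X\cup Y).$$
Both are small, since $(m-1)+m+(r+1)=N$. In particular $\mathbf C$ is congruence meet-semidistributive, so $P\cup\{(c,d)\}$ meets in $\mathbf C$. As $\mathbf C\le\mathbf B$, it also meets in $\mathbf B$. This proves $(*)$.

Clearly $P^\perp$ is reflexive and symmetric. Suppose $(x,y),(y,z)\in P^\perp$ but $(x,z)\notin P^\perp$. Apply $(*)$ with $Y=\{x,y,z\}$ to get a small $\mathbf B$ with $\Delta^{\mathbf B}(P)\wedge\mathrm{Cg}^{\mathbf B}(x,z)\ne0_B$. By the definition of $P^\perp$,
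$$\Delta^{\mathbf B}(P)\wedge\mathrm{Cg}^{\mathbf B}(x,y)=0_B=\Delta^{\mathbf B}(P)\wedge\mathrm{Cg}^{\mathbf B}(y,z).$$
Since $\mathrm{Cg}^{\mathbf B}(x,z)\le\mathrm{Cg}^{\mathbf B}(x,y)\vee\mathrm{Cg}^{\mathbf B}(y,z)$, this contradicts meet-semidistributivity in $\mathbf B$. So $P^\perp$ is an equivalence relation.

It now suffices to check compatibility with each fundamental operation $f$ one argument at a time. Let $(x,y)\in P^\perp$ and
$$c=f(e_1,\dots,x,\dots,e_n),\qquad d=f(e_1,\dots,y,\dots,e_n).$$
Let $Y$ consist of $x$, $y$ and the $n-1$ other arguments. If $(c,d)\notin P^\perp$, then $(*)$ gives a small $\mathbf B$ containing $X\cup Y$ with $\Delta^{\mathbf B}(P)\wedge\mathrm{Cg}^{\mathbf B}(c,d)\neq0_B$. But $\mathrm{Cg}^{\mathbf B}(c,d)\le\mathrm{Cg}^{\mathbf B}(x,y)$, which contradicts $(x,y)\in P^\perp$. □

**Theorem 3.2.** *If $\mathbf A$ is subdirectly irreducible and all its small subalgebras are good, then $|A|<m$.*

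*Proof.* Let $(a,b)$ be a pair of distinct elements belonging to every nonzero congruence of $\mathbf A$. Suppose $|A|\ge m$, and choose an $m$-element set $X\subseteq A$ containing $a$ and $b$. The set $\{(a,b)\}$ is linked, as it meets in $\mathrm{Sg}(\{a,b\})$. Extend it to a maximal linked subset $P$ of $X^2$.

By Lemma 3.1, $P^\perp$ is a congruence. It omits $(a,b)$, because $P\cup\{(a,b)\}=P$ is linked. Hence $P^\perp=0_A$. In other words, $P\cup\{(x,y)\}$ is linked whenever $x\ne y$. By maximality, $P$ contains every pair of distinct elements of $X$.

Now $P$ meets in a small subalgebra, and Lemma 2.1(1) gives a congruence of that subalgebra which has fewer than $m$ classes and separates the $m$ elements of $X$. This is impossible. □

## 4. THE FINITE BASIS THEOREM

The next lemma is standard, and its second part goes back to Birkhoff [4]. We include the proof.

**Lemma 4.1.** *Let $\mathcal V$ be a variety in a finite language which is residually less than $m$, and let $\mathbf F$ be its free algebra on $x_1,\dots,x_N$. Then:*

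1. *$\mathbf F$ is finite.*
2. *There is a finite set $\Sigma$ of identities in $x_1,\dots,x_N$, true in $\mathcal V$, such that every small subalgebra of a model of $\Sigma$ is a homomorphic image of $\mathbf F$.*

*Proof.* Up to isomorphism there are only finitely many algebras in the language with fewer than $m$ elements, and $\mathbf F$ has only finitely many homomorphisms into each. These homomorphisms separate the points of $\mathbf F$, by the subdirect representation theorem. So $\mathbf F$ is finite.

For each $e\in F$ choose a term $t_e(x_1,\dots,x_N)$ representing $e$. Let $\Sigma$ consist of the identities
$$t_{x_i}\approx x_i,\qquad f(t_{e_1},\dots,t_{e_n})\approx t_{f^{\mathbf F}(e_1,\dots,e_n)},$$
where $1\le i\le N$, $f$ is an operation symbol, and $e_1,\dots,e_n\in F$. These hold in $\mathcal V$. If $\mathbf A\models\Sigma$ and $a_1,\dots,a_N\in A$, then $e\mapsto t_e^{\mathbf A}(a_1,\dots,a_N)$ is a homomorphism from $\mathbf F$ onto $\mathrm{Sg}(\{a_1,\dots,a_N\})$. □

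**Theorem 4.2.** *Let $\mathcal V$ be a congruence meet-semidistributive variety in a finite language whose operations have arity at most $r$. If $\mathcal V$ is residually less than $m$, then $\mathcal V$ is axiomatized by finitely many identities in $2m+r$ variables.*

*Proof.* Take $\Sigma$ from Lemma 4.1, and let $\mathbf A$ be a subdirectly irreducible model of $\Sigma$. The small subalgebras of $\mathbf A$ are finite members of $\mathcal V$, so they are good. Theorem 3.2 gives $|A|<m\le N$. Hence $\mathbf A$ is a small subalgebra of itself, and so $\mathbf A\in\mathcal V$. Every model of $\Sigma$ is a subdirect product of subdirectly irreducible models of $\Sigma$, and therefore lies in $\mathcal V$. □

This is Theorem A. Since $m$ and $r$ may always be increased, the assumption $m,r\ge2$ costs nothing, and we have Willard's theorem [13, Theorem 4.3] in full.

## 5. RECOGNIZING A RESIDUAL BOUND

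The results of Section 3 also apply to the members of $\mathcal V$ itself. This gives Theorem B.

**Theorem 5.1.** *For a variety $\mathcal V$ in a finite language whose operations have arity at most $r$, the following are equivalent:*

1. *$\mathcal V$ is congruence meet-semidistributive and residually less than $m$.*
2. *The $\mathcal V$-free algebra on $2m+r$ generators is good.*

*Proof.* $(1\Rightarrow2)$ follows from Lemma 4.1(1).

$(2\Rightarrow1)$. Quotients of good algebras are good, so all small subalgebras of members of $\mathcal V$ are good. By Theorem 3.2, $\mathcal V$ is residually less than $m$.

Let $\mathbf A\in\mathcal V$ and let $\alpha,\beta,\gamma\in\mathrm{Con}\,\mathbf A$ satisfy $\alpha\wedge\beta=\alpha\wedge\gamma$. After factoring by this congruence we may assume that it is $0_A$. Suppose $(a,b)\in\alpha\wedge(\beta\vee\gamma)$ with $a\ne b$, and put $P=\{(a,b)\}$. If $(x,y)\in\beta\cup\gamma$, then $P\cup\{(x,y)\}$ does not meet in $\mathbf A$, so it meets in no subalgebra. Thus $\beta\cup\gamma\subseteq P^\perp$. Lemma 3.1 now gives $(a,b)\in\beta\vee\gamma\subseteq P^\perp$, which is absurd because $P$ is linked. □

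**Corollary 5.2** (Willard [13]). *Given $m$ and a finite algebra $\mathbf A$ in a finite language, one can decide whether $\mathbf{HSP}(\mathbf A)$ is congruence meet-semidistributive and residually less than $m$.*

*Proof.* Construct the free algebra on $N$ generators as the subalgebra of $\mathbf A^{A^N}$ generated by the projections, list its congruences, and check whether it is good. □

**Corollary 5.3.** *Let $\mathcal V$ be a locally finite, congruence meet-semidistributive variety in a finite language whose operations have arity at most $r$. If $\mathcal V$ has a subdirectly irreducible member with at least $m$ elements, then it has one with at least $m$ elements and at most $2m+r$ generators.*

*Proof.* The free algebra on $2m+r$ generators is finite and congruence meet-semidistributive, but by Theorem 5.1 it is not good. □

The corresponding number of generators in [13, Theorem 5.1] is exponential in $m^2$.

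## 6. CONCLUSION

The number of variables in Theorem 4.2 must grow linearly with $m$. Let $\mathbf D_k$ be the $k$-element algebra whose only operation is the ternary discriminator: $t(x,y,z)=z$ if $x=y$, and $t(x,y,z)=x$ otherwise. For $m\ge3$ the variety $\mathcal V=\mathbf{HSP}(\mathbf D_{m-1})$ is congruence distributive, since $t(x,t(x,y,z),z)$ is a majority term. By Jónsson's lemma [7] its subdirectly irreducible members lie in $\mathbf{HS}(\mathbf D_{m-1})$, so it is residually less than $m$. The simple algebra $\mathbf D_m$ is therefore not in $\mathcal V$. Yet each of its $(m-1)$-generated subalgebras embeds in $\mathbf D_{m-1}$. So every basis for $\mathcal V$ needs at least $m$ variables, while Theorem 4.2 provides one with $2m+3$.

**Problem 2.** Is there a constant $c$ such that $m+r+c$ variables always suffice in Theorem 4.2?

K. Kearnes, Á. Szendrei and Willard [8] extended both Willard's theorem and McKenzie's theorem for congruence modular varieties [10] to varieties with a difference term. Both of our lemmas rely on meet-semidistributivity, so our argument does not reach that setting.

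**Problem 3.** Does the theorem of [8] have a proof along the present lines, with the commutator in place of intersection?
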